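# Higher critical groups of the Fučík functional of the p-Laplacian, and a threshold at p = 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancer and Perera proved that the critical groups of the Fučík functional vanish in degrees 0 and 1 above the first nontrivial Fučík curve. For p > 3/2 we prove vanishing up to any prescribed degree for large parameters, with a quantitative bound and without a nonresonance assumption. For 3/2 < p ≤ n the vanishing region is asymptotic to the two trivial lines, as in their theorem. We show that this last statement is false for every p ≤ 3/2.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, let $1<p<\infty$, and let $a,b>0$. Put
$$f(t)=a(t^+)^{p-1}-b(t^-)^{p-1},\qquad G(t)=tf(t),$$
$$I(u)=I_{(a,b)}(u)=\int_\Omega|\nabla u|^p-G(u),\qquad u\in X=W^{1,p}_0(\Omega).$$
The Fučík spectrum $\Sigma_p$ is the closed set of $(a,b)$ for which $-\Delta_pu=f(u)$ has a solution in $X\setminus\{0\}$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta_p$.

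The critical groups of $I$ at $0$ are the groups of the pair $(\{I\le0\},\{I\le0\}\setminus\{0\})$. We write $C_q(a,b)$ for its singular homology and $C^q(a,b)$ for its Alexander–Spanier cohomology, both over $\mathbb Z$. As in [PAO], we use the latter when resonance, $(a,b)\in\Sigma_p$, is allowed.

### Previous results

Dancer and Perera [DP, Theorem 1.1] computed $C_*(a,b)$ at all nonresonant points below the first nontrivial curve $\mathcal C_2$ of Cuesta, de Figueiredo and Gossez [CFG]. At nonresonant points above $\mathcal C_2$ they proved $C_0=C_1=0$.

Later work in higher degrees concerns *non*vanishing. Perera [P] constructed minimax eigenvalues $\lambda_k$ such that $C_k(\lambda,\lambda)\ne0$ for every non-eigenvalue $\lambda\in(\lambda_k,\lambda_{k+1})$. Tanaka [T] extended this to $(\lambda_k,\lambda_{k+1})^2\setminus\Sigma_p$; see also [PAO]. For $p=2$ the eigenspace decomposition gives much more [PS].

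For $p\ne2$, I know of no general vanishing theorem above $\mathcal C_2$ in any degree $q\ge2$. The spectrum is not known to be discrete, and it can contain eigenvalues outside the Ljusternik–Schnirelman sequence [B].

### New results

**Theorem A.** *Let $p>3/2$ and let $\Omega$ be smooth. Let $N\geq1$. Then $C^q(a,b)=0$ for all $q<N$ in each of the following cases:*

*(i) $\min(a,b)\ge CN^p$, where $C=C(\Omega,p)$;*

*(ii) $p\le n$, $\varepsilon>0$, $\min(a,b)\ge\lambda_1+\varepsilon$ and $\max(a,b)\ge\Lambda$, where $\Lambda=\Lambda(\Omega,p,N,\varepsilon)$.*

*If in addition $(a,b)\notin\Sigma_p$, then also $C_q(a,b)=0$ for $q<N$.*

The next theorem holds on arbitrary domains. It gives a much larger range of degrees, depending only logarithmically on the distance to the spectrum.

**Theorem B.** *Let $p>3/2$. There is $K=K(n,p)$ with the following property. Let $a\ge b>0$ and $0<\delta\le1$, and suppose that $\Omega$ contains $N\ge1$ disjoint balls of radius*
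$$K\big(b^{-1/p}+a^{-1/p}\log(2/\delta)\big).$$
*Then the inclusion $\{I_{(a,b)}<0\}\subset\{I_{(1+\delta)(a,b)}<0\}$ induces zero on $\widetilde H_j$ for $j\le N-2$. If moreover $(ta,tb)\notin\Sigma_p$ for $1\le t\le1+\delta$, then $C_q(a,b)=0$ for $q<N$.*

For $a=b=\lambda$, once these balls are small, the range is $q<c\lambda^{n/p}/\log^n(2/\delta)$. This is optimal up to the logarithm. Indeed, by [P] and the bound $\lambda_k\ge ck^{p/n}$ [F], some group of degree at most $C\lambda^{n/p}$ is nonzero.

The exponent $3/2$ in Theorem A(ii) is sharp.

**Theorem C.** *Let $1<p\le3/2$ and let $\Omega$ be an annulus. Suppose that $-\Delta_pu=f(u)$ has a radial solution in $X$ with exactly $k-1\ge1$ interior zeros. Put $d=(n+1)(k-1)$. Then for all small $\varepsilon>0$,*
$$C^{d}\big((1-\varepsilon)(a,b)\big)\ne0\quad\text{or}\quad C^{d+1}\big((1+\varepsilon)(a,b)\big)\ne0 .$$
*Consequently, Theorem A(ii) fails for $N=2n+4$. There are also arbitrarily large $\lambda$ with $C^q(\lambda,\lambda)\ne0$ for some $q\le C\lambda^{1/p}$.*

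I do not know whether A(i) holds for $p\le3/2$. Nor do I know whether $N^p$ can be replaced by $N^{p/n}$ for all $p>3/2$, as it can for $p=2$.

The main analytic step is to show that the positive part of a solution decays exponentially away from the places where the solution is unstable (§4). A Morawetz estimate then forces many such places.

### Standard facts

We use the following throughout.

* If $v\ge0$ and $-\Delta_pv\le v^{p-1}$, then $\sup v$ is locally bounded by its $L^s$ norm, for any $s>0$. If $v\ge0$ and $|\Delta_pv|\le v^{p-1}$, Harnack's inequality holds [Tr]. For a solution $u\in X$, the functions $u^\pm$, extended by zero, are subsolutions.
* If $v$ and $\Delta_pv$ are bounded, $v$ satisfies $C^{1,\alpha}$ estimates, in the interior and up to smooth boundary portions where $v=0$ [To, L].
* Nonnegative $p$-superharmonic $C^1$ functions satisfy the strong maximum principle and Hopf's lemma [V].
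* $\lambda_1$ is simple and is the only eigenvalue with a nonnegative eigenfunction. If $-\Delta_pv=\lambda v^{p-1}$ has a positive solution in $U$, then $\lambda\le\lambda_1(U)$ [AH].

Fix $\rho_0=\rho_0(n,p)\ge1$ with $\lambda_1(B_{\rho_0})<1$. The last fact gives:

(1.1) *A solution cannot be positive throughout a ball of radius $\rho_0a^{-1/p}$, nor negative throughout a ball of radius $\rho_0b^{-1/p}$.*

We write $h=|\nabla u|$ and $p'=p/(p-1)$. The distance to $\partial U$ is $d_U$, and $\nu$ is the outer normal.

## 2. Inverse iteration

Let $\mathcal R(v)=\int|\nabla v|^p/\int G(v)$ and $S=\{v\in X:\int G(v)=1\}$. Write $[v]$ for the positive multiple of $v\neq0$ lying in $S$. Set
$$M_t=S\cap\{\mathcal R\le t\},\qquad O_t=S\cap\{\mathcal R<t\},\qquad K_t=\{u\in S:-\Delta_pu=tf(u)\}.$$
The cone $\{I\le0\}$ is contractible. So if $M_1\ne\emptyset$,
$$C_q(a,b)=\widetilde H_{q-1}(M_1),\qquad C^q(a,b)=\widetilde H^{q-1}(M_1).\tag{2.1}$$
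For $v\in S$, let $w\in X$ solve $-\Delta_pw=\mathcal R(v)f(v)$. Define $T_\sigma v=[(1-\sigma)v+\sigma w]$ for $0\le\sigma\le1$, and put $T=T_1$.

**Lemma 2.1.**

*(a) $T_\sigma v$ is continuous in $(\sigma,v)$. If $v\in K_{\mathcal R(v)}$, then $T_\sigma v=v$. Otherwise $\mathcal R(T_\sigma v)<\mathcal R(v)$ for $\sigma>0$.*

*(b) $T(M_t)$ is relatively compact. In particular, $K_t$ is compact.*

*(c) If $\Omega$ is smooth and $m\ge m_0(n,p)$, then $T^m(M_t)$ is bounded in $C^{1,\alpha}(\overline\Omega)$. Hence $T^m:S\to C^1(\overline\Omega)$ is continuous.*

*Proof.* Let $t=\mathcal R(v)$. Then $w$ minimizes the strictly convex functional
$$\Phi(y)=\int|\nabla y|^p-t\int\big(G(v)+pf(v)(y-v)\big)\ \ge\ \int|\nabla y|^p-t\int G(y).$$
We have $\Phi(v)=0<\Phi(0)$. So the segment $[v,w]$ avoids $0$, and $\Phi<0$ on it except at $v$. This proves (a).

For $v\in M_t$, the functions $\mathcal R(v)f(v)$ lie in a compact subset of $L^{p'}\setminus\{0\}$. This proves (b).

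If $\Delta_pw\in L^r$ with $p'\le r<n/p$, then $|w|^{p-1}\in L^{nr/(n-pr)}$. If $r>n/p$, then $w\in L^\infty$. Iterating these standard estimates and applying the $C^{1,\alpha}$ estimate gives (c). ∎

**Lemma 2.2.**

*(a) If $\tau>1$ and $K_t=\emptyset$ for $1\le t\le\tau$, the inclusions $O_1\subset M_1\subset O_\tau$ are homotopy equivalences.*

*(b) If $O_\tau$ is nonempty and $(N-2)$-connected for all $\tau>1$, then $C^q(a,b)=0$ for $q<N$. If also $(a,b)\notin\Sigma_p$, then $C_q(a,b)=0$ for $q<N$.*

*Proof.* (a) The function $\mathcal R-\mathcal R\circ T$ has a positive lower bound on the compact set $\overline{T(M_\tau)}\setminus O_1$. So $T^j(M_\tau)\subset O_1$ for some $j$. The homotopy from the identity to $T^j$ preserves all three sets.

(b) By compactness $M_1\neq\emptyset$. By tautness, each class in $\widetilde H^j(M_1)$ extends to a neighbourhood $W$ of $M_1$ in $S$. By Lemma 2.1(b), $T(O_\tau)\subset W$ for $\tau$ near $1$. Since $T|_{M_1}$ is homotopic to the identity, the class is the restriction of a class on $O_\tau$. This space is metrizable and locally contractible, so its Alexander–Spanier and singular cohomology agree. The class therefore vanishes if $j\le N-2$. Now use (2.1), and use (a) for the last assertion. ∎

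## 3. Morse index and connectivity

In §§3–6 we assume $p>3/2$. The first lemma is a quantitative version, up to the boundary, of an estimate of Damascelli and Sciunzi [DS].

**Lemma 3.1.** *Let $p<2$ and $4-2p\le\beta<1$. Let $U$ be a bounded domain, $v\in W^{1,p}(U)$, and $-\Delta_pv=g\in W^{1,p}(U)\cap L^\infty(U)$. Assume either that $\eta\in C_c^\infty(U)$, or that $U=L\Omega$ with $\Omega$ smooth, $L\ge1$, $v,g\in W_0^{1,p}(U)$ and $\eta\in C_c^\infty(\mathbb R^n)$. Then*
$$\int_{\{g\ne0\}}g^2|\nabla v|^{2-p-\beta}\eta^2\le C\int|\nabla v|^{p-\beta}(\eta^2+|\nabla\eta|^2)+C\int|\nabla g||\nabla v|^{1-\beta}\eta^2 .$$
*Here $C$ depends only on $n,p,\beta$ and, in the second case, on $\Omega$.*

*Proof.* Approximate $g$ in $W^{1,p}$ by uniformly bounded smooth functions $g_\epsilon$. In the first case we shrink $U$ to do so; in the second we take $g_\epsilon$ compactly supported. With the boundary values of $v$, solve
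$$-\operatorname{div}V=g_\epsilon,\qquad V=w^{p-2}\nabla v_\epsilon,\qquad w=(\epsilon^2+|\nabla v_\epsilon|^2)^{1/2}.$$
Then $v_\epsilon\to v$ in $W^{1,p}$. Each $v_\epsilon$ is smooth, up to the boundary in the second case.

Write $v_i=\partial_iv_\epsilon$. Then $\partial_iV=A_\epsilon\nabla v_i$, where $A_\epsilon$ is symmetric with eigenvalues in $[(p-1)w^{p-2},w^{p-2}]$. Multiply $-\operatorname{div}\partial_iV=\partial_ig_\epsilon$ by $v_iw^{-\beta}\eta^2$, sum over $i$, and integrate. Since $\nabla w=\sum v_i\nabla v_i/w$, we have
$$A_\epsilon\nabla w\cdot\nabla w\le\sum_i A_\epsilon\nabla v_i\cdot\nabla v_i.$$
As $\beta<1$, Young's inequality gives
$$c\int w^{p-2-\beta}|D^2v_\epsilon|^2\eta^2\le C\int w^{p-\beta}|\nabla\eta|^2+\int|\nabla g_\epsilon|w^{1-\beta}\eta^2+\int_{\partial U}w^{-\beta}\eta^2\sum_iv_i\,\partial_iV\cdot\nu .$$

The boundary term occurs only in the second case. There $V$ is normal to $\partial U$ and $\operatorname{div}V=0$ on $\partial U$. Hence $\partial_\nu V\cdot\nu=-\mathcal H\,V\cdot\nu$, where $\mathcal H$ is the mean curvature. The term is thus at most $C\int_{\partial U}w^{p-\beta}\eta^2$. By the $W^{1,1}$ trace inequality, which is uniform for $L\ge1$, this is at most
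$$C\int w^{p-\beta}(\eta^2+|\nabla\eta|^2)+C\int w^{p-\beta-1}|D^2v_\epsilon|\eta^2.$$
Young's inequality absorbs the second derivatives.

Finally, use $|g_\epsilon|\le Cw^{p-2}|D^2v_\epsilon|$ and Fatou's lemma on the left. The right side converges because $(1-\beta)p'\le p$. ∎

For a solution of $-\Delta_pu=f(u)$ in $U$, let $U^*=\{x\in U:u(x)\ne0\text{ or }\nabla u(x)\ne0\}$. For $\phi\in\operatorname{Lip}_c(U^*)$ put
$$Q(\phi)=\int A\nabla\phi\cdot\nabla\phi-f'(u)\phi^2,\qquad A=h^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\nabla u\otimes\nabla u}{h^2}\Big).$$
Let $\operatorname{ind}(u)$ be the supremum of the dimensions of subspaces of $\operatorname{Lip}_c(U^*)$ on which $Q$ is negative definite. Call $u$ *stable in* a ball $B$ if $Q\ge0$ on $\operatorname{Lip}_c(B\cap U^*)$.

**Lemma 3.2.** *The form $Q$ is finite. Let $E\subset\operatorname{Lip}_c(U^*)$ be finite dimensional. Suppose that $v_j\to u$ in $C^1_{\rm loc}(U)$, that $-\Delta_pv_j\to f(u)$ in $C^1_{\rm loc}(\{u\ne0\})$, and that $\phi_j\to0$ in $E$. Then*
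$$I(v_j+\phi_j)-I(v_j)=I'(v_j)\phi_j+\tfrac p2Q(\phi_j)+o(\|\phi_j\|^2).$$

*Proof.* The set $\{u=0\}\cap U^*$ is null. So for $p\ge2$ bounded convergence applies.

Let $p<2$. The first-order Taylor remainder of the integrand is bounded in modulus by
$$C|\nabla v_j|^{p-2}|\nabla\phi_j|^2+C|v_j|^{p-2}\phi_j^2 .$$
By Vitali's theorem it suffices to bound both weights in $L^s$, for some $s>1$, near each point of $U^*$.

Where $\nabla u\ne0$, some directional derivative of $v_j$ is bounded away from zero, and Fubini's theorem gives the bound. Where $u\ne0$, both $|v_j|$ and $|\Delta_pv_j|$ are bounded away from zero, and Lemma 3.1 with $4-2p<\beta<1$ gives the bound. Taking $v_j=u$ shows that $Q$ is finite and that $h>0$ a.e. in $U^*$. ∎

The next proof uses general position, as in Lazer and Solimini [LS]. It needs neither a $C^2$ functional nor isolated critical points.

**Proposition 3.3.** *Let $\Omega$ be smooth. Suppose that for all $t>1$, every $u\in K_t$ has index at least $N\ge1$ as a solution with parameters $(ta,tb)$. Then $O_\tau$ is nonempty and $(N-2)$-connected for all $\tau>1$.*

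*Proof.* Let $\mathbb D$ be a closed ball of dimension less than $N$; dimension $0$ will give nonemptiness. Take a map $g_0:\partial\mathbb D\to M_{\tau_0}$ with $\tau_0<\tau$. Let $\Gamma$ consist of the maps $\mathbb D\to S$ whose boundary values are homotopic to $g_0$ in $M_{\tau_0}$. It is nonempty because $S$ is contractible, and it is invariant under $T$. We must show that $c=\inf_{g\in\Gamma}\max\mathcal R\circ g<\tau$. Suppose that $c\ge\tau$.

Say that a minimizing sequence $(g_j)$ *concentrates on* a compact set $\mathcal L\subset K_c$ if, whenever $\mathcal R(g_j(z_j))\to c$ along a subsequence, a further subsequence of $g_j(z_j)$ converges to a point of $\mathcal L$. Necessarily $\mathcal L\ne\emptyset$.

If $(g_j)$ is minimizing, then $(T^2g_j)$ concentrates on $K_c$. Indeed, if $\mathcal R(T^2g_j(z_j))\to c$, any limit point $v$ of $Tg_j(z_j)$ satisfies $\mathcal R(v)\le c=\mathcal R(Tv)$. Hence $Tv=v\in K_c$.

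Since $K_c$ is compact, finitely many applications of the following claim give a contradiction.

*Claim. For each $u\in K_c$ there is $\rho>0$ such that, if some minimizing sequence concentrates on $\mathcal L$, then another concentrates on $\mathcal L\setminus B_\rho(u)$.*

Let $J=I_{(ca,cb)}$, so that $J=\mathcal R-c$ on $S$. Let $\phi_1,\dots,\phi_N$ be a basis of a negative space for $u$, and let $m=m_0+1$. If $w_j\to u$ in $S$, then $v_j=T^mw_j$ satisfies the hypotheses of Lemma 3.2 for $J$. This follows from Lemma 2.1(c), because $-\Delta_pv_j=c_jf(T^{m-1}w_j)$ with $c_j\to c$. So there are $\rho,\sigma,\gamma>0$ such that, for $w\in S\cap B_\rho(u)$ and $s\in\mathbb R^N$ with $|s|\le\sigma$,
$$J\Big(T^mw+\sum s_i\phi_i\Big)\le J(w)+s\cdot l(w)-\gamma|s|^2,\qquad l(w)=\big(J'(T^mw)\phi_i\big)_{i}.$$
Shrink $\rho$ and $\sigma$ so that also $\mathcal R(w)>\tau_0$ and $\frac12\le\int G(T^mw+\sum s_i\phi_i)\le2$.

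Since $\dim\mathbb D<N$, there is a nowhere vanishing map $l_j:\mathbb D\to\mathbb R^N$ within $1/j$ of $l\circ g_j$. Put
$$\chi_j=\Big(1-\frac{\|g_j-u\|}\rho\Big)^+,\qquad s_j=-\sigma\chi_j\frac{l_j}{|l_j|},\qquad \tilde g_j=T^mg_j+\sum_i s_{j,i}\phi_i.$$
Then
$$J(\tilde g_j)\le J(g_j)+\sigma/j-\gamma\sigma^2\chi_j^2 .$$
Hence $([\tilde g_j])$ is a minimizing sequence in $\Gamma$. If $\mathcal R(\tilde g_j(z_j))\to c$, this inequality forces $\mathcal R(g_j(z_j))\to c$ and $\chi_j(z_j)\to0$. Along a subsequence, $g_j(z_j)\to v\in\mathcal L\setminus B_\rho(u)$, and then $\tilde g_j(z_j)\to T^mv=v$. ∎

## 4. Decay of stable solutions

In this section we rescale so that $a=1\ge b>0$. We treat two cases together.

* **(I)** $u\in W^{1,p}(U)$ solves $-\Delta_pu=f(u)$ in $U$. A ball is *admissible* if it lies in $U$. Constants depend only on $n,p$.
* **(D)** $U=L\Omega$ with $\Omega$ smooth and $L$ sufficiently large, and $u\in W_0^{1,p}(U)$ is a solution, extended by zero. Every ball is admissible. Constants may also depend on $\Omega$.

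No constant depends on $b$ or $L$. When arguing by contradiction in case (D), we may assume $L_j\to\infty$. The translated domains then subconverge, smoothly on compact sets, to a set $H$ which is a half-space or $\mathbb R^n$. In case (I) put $H=\mathbb R^n$.

Balls written without a centre are concentric. Set $\mu(E)=\int_{E\cap U}(u^+)^p$.

**Lemma 4.1.** *Fix $r\ge1$. If $B_{10r}$ is admissible and $u\ge0$ at some point of $B_r\cap U$, then*
$$\|u\|_{C^{1,\alpha}(B_{3r}\cap U)}\le C_r\,\mu(B_{10r})^{1/p}.$$

*Proof.* Let $M=\sup_{B_{9r}}u^+\le C\mu(B_{10r})^{1/p}$, and let $v=2M-u$. In $B_{9r}\cap U$ we have $v\ge|u|$, so $|\Delta_pv|\le v^{p-1}$.

Choose $y\in B_{2r}\cap U$ with $d_U(y)\ge r/2$. Harnack chains give $v\le Cv(y)\min(1,d_U)^{-\gamma}$ in $B_{5r}\cap U$, for some fixed $\gamma>0$. Hence $\|u\|_{L^s(B_{5r})}\le Cv(y)$ when $s\gamma<1$. Local boundedness of $u^\pm$ and the $C^{1,\alpha}$ estimate give $\|u\|_{C^{1,\alpha}(B_{3r}\cap U)}\le Cv(y)$.

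It remains to prove $v(y)\le CM$. Otherwise a sequence $u_j/v_j(y_j)$, bounded in $C^{1,\alpha}$, converges on $B_{3r}\cap H$ to a function $u_\infty\le0$. This limit takes the value $-1$, and $-u_\infty$ is $p$-superharmonic. So $u_\infty$ is negative in $B_{3r}\cap H$ and has nonzero normal derivative on $B_{3r}\cap\partial H$. Then $u_j<0$ throughout $B_r\cap U_j$ for large $j$, a contradiction. ∎

**Lemma 4.2.** *If $B_{10}$ is admissible, then $\int_{B_1\cap\{u>0\}}h^{p-2}u^2\le C\mu(B_{10})$.*

*Proof.* We may assume that $\mu(B_{10})=1$ and that $u>0$ somewhere in $B_1$. Then $|u|+h\le C$ in $B_3$ by Lemma 4.1. This settles $p\ge2$.

Let $p<2$ and $\theta=(p-1)^2$. Test the equation with $\eta^p\operatorname{sgn}(u)\big((|u|+\epsilon)^\theta-\epsilon^\theta\big)$, where $\eta$ is a cutoff between $B_2$ and $B_3$. This gives $\int_{B_2}(|u|+\epsilon)^{\theta-1}h^p\le C$. Since $\theta-1=p(p-2)$, letting $\epsilon\to0$ shows that $\|f(u)\|_{W^{1,p}(B_2)}\le C$. In case (D), the same test with $\eta=1$ shows that $f(u)\in W_0^{1,p}(U)$.

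Lemma 3.1 with $\beta=4-2p$ now gives $\int_{B_1\cap\{u>0\}}u^{2p-2}h^{p-2}\le C$. On this set $u^2\le Cu^{2p-2}$. ∎

Fix $r=2\rho_0$. Call a point $x$ *$D$-good* if $B_{10r}(x)$ is admissible and $0<\mu(B_{10r}(x))\le D\mu(B_1(x))$. We also write $Q(\cdot,\cdot)$ for the bilinear form of $Q$.

**Lemma 4.3.** *For every $D$ there is $c_D>0$ with the following property. If $x$ is $D$-good, then*
$$\int_{B_{2r}(x)}(u^-)^p\ge c_D\,\mu(B_1(x)),$$
*and some $\phi\in C_c^\infty(B_{2r}(x)\cap U\cap\{h>0\})$ satisfies*
$$2Q(u^+,\phi)+Q(\phi)\le-c_D\,\mu(B_1(x)).$$

*Proof.* Suppose not. Take counterexamples $u_j$ with constants tending to $0$, normalized so that $x=0$ and $\mu(B_1)=1$. By Lemma 4.1 they subconverge, in $C^1_{\rm loc}$ of the convex set $W=B_{2r}\cap H$, to a solution $u$ with some $b\in[0,1]$. The limit is positive somewhere.

The set $W$ contains a ball of radius $\rho_0$, so by (1.1) $u$ is not positive everywhere. Hence some ball in $\{u>0\}$ touches $\{u=0\}$ at a point $y\in W$. By Hopf's lemma $\nabla u(y)\ne0$. In particular $u^-\not\equiv0$.

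Take $\phi\ge0$ supported near $y$, with $\phi(y)>0$. The divergence theorem gives
$$Q(u^+,\phi)=(p-1)\int\Big(|\nabla u^+|^{p-2}\nabla u^+\cdot\nabla\phi-(u^+)^{p-1}\phi\Big)=-(p-1)\int_{\{u=0\}}h^{p-1}\phi\,d\mathcal H^{n-1}<0 .$$
After multiplying $\phi$ by a small constant, $2Q(u^+,\phi)+\int A\nabla\phi\cdot\nabla\phi<0$. Both terms are limits of the corresponding terms for $u_j$, and $f'\ge0$. So both conclusions hold for large $j$ with a fixed constant, a contradiction. ∎

**Proposition 4.4.** *There are $R,c,C>0$ with the following property. Let $Z$ be the set of $x\in\mathbb R^n$ such that $B_{4R}(x)$ is inadmissible or $u$ is unstable in it. Then*
$$\mu(\{\operatorname{dist}(\cdot,Z)>t\})\le2e^{-ct}\mu(U)\qquad(t\ge0).\tag{4.1}$$
*In case (D), moreover,*
$$\int(u^+)^p\le C\int(u^-)^p.\tag{4.2}$$

*Proof.* Put $\epsilon=4^{-n}/2$. We first show that, for large $R\ge10r$ and balls centred outside $Z$,
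$$\mu(B_R)\le\epsilon\,\mu(B_{4R}).\tag{4.3}$$
Cover $B_R$ by unit balls centred at a maximal $1$-separated subset of $B_R$. Those whose centres are not $D$-good have total mass at most $CD^{-1}\mu(B_{4R})$. Fix $D$ with $CD^{-1}\le\epsilon/2$.

Let $\mathcal M$ be the sum of the masses of the good balls. Split their centres into boundedly many $4r$-separated families, and choose the family of largest mass. Adding the functions given by Lemma 4.3 for this family, we get $\phi$ supported in $B_{2R}$ with
$$2Q(u^+,\phi)+Q(\phi)\le-c\mathcal M,$$
where $c$ does not depend on $R$.

Let $\psi\in C_c^\infty(B_{3R})$ equal $1$ on $B_{2R}$, with $|\nabla\psi|\le2/R$. For $\delta>0$ let $v=(u-\delta)^+$. Then $\psi v\in\operatorname{Lip}_c(U^*)$. Since $A\nabla u=(p-1)h^{p-2}\nabla u$, testing the equation with $\psi^2v$ gives
$$Q(\psi v)=\int v^2A\nabla\psi\cdot\nabla\psi+(p-1)\delta\int_{\{u>\delta\}}u^{p-2}v\psi^2 .$$
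The last term is $O(\delta)$. Let $\delta\to0$ in the inequality $Q(\psi v+\phi)\ge0$ and use Lemma 4.2. We obtain $c\mathcal M\le CR^{-2}\mu(B_{4R})$, which proves (4.3).

Let $E_t=\{\operatorname{dist}(\cdot,Z)>t\}$. Integrating (4.3) over all centres in $E_{t+4R}$ gives $\mu(E_{t+5R})\le\frac12\mu(E_t)$. This implies (4.1).

In case (D), Lemma 4.3 gives, for every $x$,
$$\mu(B_1(x))\le D^{-1}\mu(B_{10r}(x))+c_D^{-1}\int_{B_{2r}(x)}(u^-)^p.$$
Take $D=2(10r)^n$ and integrate over $x$ to obtain (4.2). ∎

## 5. Proof of Theorem A

We return to the original scale. By symmetry, assume $a\ge b$. Conditions (i) and (ii) persist when $(a,b)$ is multiplied by $t>1$. By Proposition 3.3 and Lemma 2.2, it therefore suffices to show that under either condition every nontrivial solution $u\in X$ has $\operatorname{ind}(u)\ge N$.

We may assume that $a$ is large. Let $F$ be the set of centres of a maximal disjoint family of balls of radius $4Ra^{-1/p}$ in which $u$ is unstable. Then $\#F\le\operatorname{ind}(u)$. The centre of every such unstable ball lies within $8Ra^{-1/p}$ of $F$. So (4.1) and local boundedness give
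$$\int_{\{\operatorname{dist}(\cdot,F)>t\}}(u^+)^p\le Ce^{-ca^{1/p}t}\int(u^+)^p,\qquad u^+(x)^p\le Ca^{n/p}\int_{B_{a^{-1/p}}(x)}(u^+)^p.\tag{5.1}$$

### Part (i)

Let $b$ be large, and put $\ell=b^{-1/p}$ and $\kappa=(a/b)^{1/p}$. Normalize so that $\int G(u)=\int h^p=1$, and let $\mathcal E=h^p+G(u)$. Note that $|u|h^{p-1}\le\ell\,\mathcal E$.

**Step 1: the energy does not concentrate.** We show that
$$\int_{B_s(y)}\mathcal E\le Cs\qquad(y\in\mathbb R^n,\ s\ge\ell).\tag{5.2}$$
This is a nonlinear version of the Morawetz multiplier argument; compare [PV].

Let $\xi$ be a smooth vector field with $\xi\cdot\nu<0$ on $\partial\Omega$, and let $\Phi_t$ be its flow. For small $t\ge0$ we have $u_t=u\circ\Phi_t^{-1}\in X$ and $\|u_t-u\|_{L^p}=O(t)$. Convexity of $\int|\nabla u|^p$, differentiability of $\int G$ on $L^p$, and the equation give $I(u_t)\ge I(u)-o(t)$. Hence
$$p\int h^{p-2}D\xi\,\nabla u\cdot\nabla u\le\int(h^p-G(u))\operatorname{div}\xi=-\int uh^{p-2}\nabla u\cdot\nabla\operatorname{div}\xi\le\ell\int\mathcal E\,|\nabla\operatorname{div}\xi| .$$
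Choose
$$\xi(x)=\frac{x-y}{(s^2+|x-y|^2)^{1/2}}+\zeta(x),$$
where $\zeta$ is a fixed smooth field equal to $-2\nu$ on $\partial\Omega$. The derivative of the first summand is positive definite, and is at least $c/s$ on $B_{2s}(y)$. We obtain
$$\frac1s\int_{B_{2s}(y)}h^p\le C+C\ell\int\frac{\mathcal E}{s^2+|x-y|^2}.$$
Testing the equation with $u$ times a cutoff gives
$$\int_{B_s(y)}G(u)\le\int_{B_{2s}(y)}h^p+\frac\ell s\int_{B_{2s}(y)}\mathcal E.$$
Let $\Theta<\infty$ be the supremum of $s^{-1}\int_{B_s(y)}\mathcal E$ over all $y$ and all $s\ge K\ell$. For such $s$, a dyadic decomposition gives $\int\mathcal E/(s^2+|x-y|^2)\le C\Theta/s$. Thus $\Theta\le C+C\Theta/K$. Fixing $K$ large proves (5.2).

**Step 2: half of the mass lies near $F$.** Let $W_t=\{x\in\Omega:\operatorname{dist}(x,F)>t\ell\}$. By (5.1),
$$a\int_{W_t}(u^+)^p\le Ce^{-c\kappa t}.$$
For $0<\epsilon<1$, Hardy's inequality gives $b\int_{\{d_\Omega<\epsilon\ell\}}(u^-)^p\le C\epsilon^p$.

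Suppose that $d_\Omega(x)\ge\epsilon\ell$. Put $K'=2\rho_0+3$, $M=\sup_{B_{K'\ell}(x)}u^+$ and $v=2\kappa^{p'}M-u$. In $B_{K'\ell}(x)\cap\Omega$ we have $v\ge0$ and $|\Delta_pv|\le bv^{p-1}$.

Move from $x$ a distance at most $(\rho_0+1)\ell$ along the inner normal. We reach the centre of a ball of radius $\rho_0\ell$ lying at distance at least $\ell$ from $\partial\Omega$. By (1.1), this ball contains a point where $u\ge0$. A Harnack chain from that point to $x$ gives $u^-(x)\le C_\epsilon\kappa^{p'}M$. By (5.1),
$$u^-(x)^p\le C_\epsilon\kappa^{pp'+n}\ell^{-n}\int_{B_{(K'+1)\ell}(x)}(u^+)^p .$$
Integrating in $x$ and adding the three contributions, we get
$$\int_{W_{t+K'+1}}G(u)\le C\epsilon^p+C_\epsilon\kappa^{pp'+n}e^{-c\kappa t}.$$
Choose $\epsilon$, and then $t$, so that the right side is at most $1/2$ for all $\kappa\ge1$.

Now (5.2) gives $1/2\le C\ell\,\#F$. Therefore $\operatorname{ind}(u)\ge cb^{1/p}$, which proves (i).

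### Part (ii)

Suppose the index bound fails. By part (i), there are nontrivial solutions $u_j$ with
$$\operatorname{ind}(u_j)<N,\qquad a_j\to\infty,\qquad b_j\to b\in[\lambda_1+\varepsilon,\infty).$$
By (4.2) we can normalize so that $\|u_j^-\|_{L^p}=1$ and $\|u_j^+\|_{L^p}\le C$.

Since $\int|\nabla u_j^-|^p=b_j$, a subsequence of $u_j^-$ converges weakly in $X$ to some $w\ge0$ with $\|w\|_{L^p}=1$. We may also assume that the sets $F_j$ converge to a finite set $F$.

By (5.1), $a_j(u_j^+)^{p-1}\to0$ locally uniformly in $\Omega\setminus F$. The functions $u_j^-$ are uniformly bounded. Interior estimates therefore give $u_j\to-w$ in $C^1_{\rm loc}(\Omega\setminus F)$, and $-\Delta_pw=bw^{p-1}$ there.

Since $p\le n$, the space $C_c^\infty(\Omega\setminus F)$ is dense in $X$. So $w$ is a nonnegative eigenfunction in $\Omega$. This forces $b=\lambda_1$, a contradiction. ∎

## 6. Proof of Theorem B

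Rescale so that $a=1$. Let $J=I-\delta\int G$. Write $I_B$ and $J_B$ for the same integrals taken over $B$.

**Lemma 6.1.** *Let $B$ be one of the given balls, with $K$ large. For all $w\in X$ and $\epsilon,\Lambda>0$ there is a path $\gamma:[0,1]\to W_0^{1,p}(B)$ with $\gamma(0)=0$ such that*
$$J_B(w+\gamma(s))<I_B(w)+\epsilon\quad\text{for all }s,\qquad J_B(w+\gamma(1))<I_B(w)-\Lambda .$$

*Proof.* Let $\mathcal C$ be the component containing $w$ of the open set
$$\{v\in w+W_0^{1,p}(B):I_B(v)<I_B(w)+\epsilon\}.$$
If $\mathcal C$ is unbounded, then $\int_BG$ is unbounded on $\mathcal C$. Hence $J_B$ is unbounded below on $\mathcal C$, and a path in $\mathcal C$ suffices.

If $\mathcal C$ is bounded, apply Ekeland's principle on $\overline{\mathcal C}$. We have $I_B=I_B(w)+\epsilon$ on $\partial\mathcal C$, and bounded Palais–Smale sequences subconverge. So $I_B$ has a minimizer $v\in\mathcal C$. It solves the equation in $B$, and it is stable by Lemma 3.2.

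By (1.1), $v(y)\ge0$ at some $y$ within $\rho_0b^{-1/p}$ of the centre of $B$. Let $B'=B_{\rho_0}(y)$. If $K\ge11\rho_0+4R$, then Lemma 4.1 and (4.1), in case (I), give
$$\|v\|^p_{C^1(B')}\le C(\delta/2)^{cK}\int_BG(v).$$
Take a nonnegative $\varphi\in C_c^\infty(B')$ with $I(\varphi)=-1$; up to translation it depends only on $n,p$. For $s\ge0$ and large $K$, Young's inequality gives
$$J_B(v+s\varphi)\le I_B(v)-\delta\int_BG(v)+C\|v\|_{C^1(B')}^p-\frac{s^p}2\le I_B(v)-\frac{s^p}2 .$$
Join $w$ to $v$ in $\mathcal C$, and then follow this ray. ∎

We patch these paths together as in the Almgren–Pitts combinatorial argument. A reduced homology class of $\{I<0\}$ of degree at most $N-2$ is carried by a map $g:P_0\to\{I<0\}$, where $P_0$ is a finite complex of dimension at most $N-2$. Extend $g$ to a map of the cone $P$ over $P_0$ into $X$. Choose $\epsilon$ and $\Lambda$ with
$$\max_{P_0}I\circ g<-N\epsilon,\qquad \Lambda>\max_PI\circ g+N\epsilon.$$

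A path given by Lemma 6.1 for $w$ also works for all nearby $w$. Triangulate $P$ finely, and consider the open stars of the vertices of the barycentric subdivision. For each simplex $\sigma$ we can then choose one path $\gamma_\sigma$, in the ball numbered $1+\dim\sigma$, that works for $w=g(z)$ throughout the star of its barycentre.

Let $t_\sigma$ be the corresponding barycentric coordinate, and set
$$g_s(z)=g(z)+\sum_\sigma\gamma_\sigma\big(s\min(1,Nt_\sigma(z))\big),\qquad0\le s\le1 .$$
At each $z$, the simplices with $t_\sigma(z)>0$ have distinct dimensions, so the summands have disjoint supports. At least one of them has $t_\sigma(z)\ge1/N$. Therefore
$$J(g_s)\le I(g)+N\epsilon,\qquad J(g_1)\le I(g)+N\epsilon-\Lambda<0 .$$
Thus $g|_{P_0}$ is null-homotopic in $\{J<0\}$. This proves the first assertion.

The set $O_1$ is nonempty, since $\Omega$ contains a ball of radius $\rho_0$. The second assertion now follows from Lemma 2.2(a) and (2.1). ∎

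## 7. Proof of Theorem C

Normalize so that $u=u(r)\in S$. Let $r_0<\dots<r_k$ be its zeros, including the boundary radii. They are simple by Hopf's lemma, so $f'(u)\in L^1(dr)$. The function $V=|u'|^{p-2}u'$ satisfies
$$(r^{n-1}V)'=-r^{n-1}f(u).\tag{7.1}$$
Hence $u$ has exactly one critical radius $\varrho_i$ in each interval $(r_{i-1},r_i)$, and $|u'|\asymp|r-\varrho_i|^{1/(p-1)}$ near it. Since $p\le3/2$,
$$|u'|^{p-2}\text{ is not integrable near }\varrho_i.\tag{7.2}$$

Put $P=(p-1)r^{n-1}|u'|^{p-2}$. The Dirichlet problem $-(Py')'=\lambda r^{n-1}f'(u)y$ is a regular Sturm–Liouville problem, because $1/P$ and $f'(u)$ are integrable and positive a.e. The function $u$ solves it with $\lambda=1$ and has $k-1$ interior zeros. So $u$ is the $k$-th eigenfunction. Let $\psi_1,\dots,\psi_{k-1}$ be the preceding ones.

Define a linear map $\pi:W^{1,\infty}(\Omega)\to\mathbb R^{k-1}\times(\mathbb R^n)^{k-1}=\mathbb R^d$ by
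$$\pi v=\left(\Big(\int_\Omega f'(u)\psi_iv\Big)_{i=1}^{k-1},\ \Big(\int_{|\theta|=1}v(r_i\theta)\,\theta\,d\theta\Big)_{i=1}^{k-1}\right).$$
Note that $\pi u=0$. In this section $\|\cdot\|$ is the $W^{1,\infty}$ norm.

**Step 1.** *There is $\rho>0$ such that $\mathcal R(v)>1$ whenever $v\in S$, $0<\|v-u\|\le\rho$ and $\pi v=0$.*

Suppose not, and take counterexamples $v_j\to u$. Choose $c_j\to1$ so that $y_j=c_jv_j-u$ satisfies $\int f'(u)uy_j=0$. Then $y_j\ne0$, $\|y_j\|\to0$, $\pi y_j=0$ and $I(u+y_j)\le0$.

Recall that $I(u)=0$ and $I'(u)=0$. The first-order Taylor remainder of $|\nabla(u+y_j)|^p$ is at least $c|\nabla y_j|^2$, since the gradients are bounded and $p<2$. The remainder of $G(u+y_j)$ is at most $Cf'(u)y_j^2$. Hence $z_j=y_j/(\int f'(u)y_j^2)^{1/2}$ is bounded in $H_0^1$.

The embedding $H_0^1\subset L^2(f'(u)dx)$ is compact. This follows from Rellich's theorem, the integrability of $f'(u)$ in $r$, and the uniform trace bound on spheres. So a subsequence of $z_j$ converges weakly in $H^1_0$ to some $z\ne0$, with $\pi z=0$ and $\int f'(u)uz=0$.

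After normalization, the remainder of $G$ converges, its contribution near the zeros of $u$ being uniformly small. For the gradient remainder, use weak lower semicontinuity on $\{|u'|\ge\eta\}$ and let $\eta\to0$. This gives $Q(z)\le0$, where $Q$ is defined by the same integral as in §3 and all its terms are finite.

Expand $z$ in spherical harmonics. A coefficient $y(r)$ with spherical eigenvalue $\omega$ contributes
$$q_\omega(y)=\int Py'^2+\omega r^{n-3}|u'|^{p-2}y^2-r^{n-1}f'(u)y^2\,dr .$$
We obtain a contradiction by showing that every nonzero coefficient contributes a positive amount.

If $\omega=0$, then $y$ is orthogonal to the first $k$ Sturm–Liouville eigenfunctions. So $q_0(y)>0$ unless $y=0$.

Otherwise $\omega\ge n-1$. Since $y$ is continuous, (7.2) forces $y(\varrho_i)=0$ for all $i$. Differentiating (7.1) shows that $w=u'$ solves the Euler equation of $q_{n-1}$ away from the points $\varrho_i$. Moreover $Pw'=r^{n-1}V'$ is bounded. Near $\varrho_i$,
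$$y(r)^2\le\Big|\int_{\varrho_i}^rPy'^2\Big|\,\Big|\int_{\varrho_i}^r\frac1P\Big|=o(|w(r)|).$$
So the boundary terms $Pw'y^2/w$ in Picone's identity vanish, and
$$q_{n-1}(y)=\int Pw^2\big((y/w)'\big)^2\,dr\ge0 .$$
This settles $\omega>n-1$.

If $\omega=n-1$ and equality holds, then $y$ is a multiple of $u'$ on each of the $k+1$ intervals cut out by the $\varrho_i$. Each of these intervals contains one $r_i$. There $u'\neq0$, while $y=0$ by the boundary condition or by $\pi z=0$. Hence $y=0$.

**Step 2: a disc that links $\ker\pi$.** We translate the nodal spheres. We use the theorem of Anoop, Bobkov and Sasi [ABS, Theorem 1.1]: for every $p>1$, the first eigenvalue of the region between two nested spheres strictly decreases as their centres move apart.

For small $(\tau,s)\in\mathbb R^{k-1}\times(\mathbb R^n)^{k-1}$, set $s_0=s_k=0$ and $\tau_k=0$. Let $u_i^s$ be the first eigenfunction of $B_{r_i}(s_i)\setminus\overline{B_{r_{i-1}}(s_{i-1})}$ with the same sign and $L^p$ norm as the $i$-th nodal piece of $u$. By simplicity, it depends continuously on $s$ as an element of $X$. Put
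$$g(\tau,s)=\Big[\sum_{i=1}^k(1+\tau_i)u_i^s\Big].$$
Then $g(0)=u$ and $\mathcal R\circ g\le1$, with strict inequality if $s\ne0$. If $s=0$ and $\tau\ne0$, then $g(\tau,0)$ is not $C^1$, so it is not a solution. Thus $\mathcal R\circ Tg<1$ away from the origin.

Let $m=m_0$. On a small ball $\mathbb D\subset\mathbb R^d$ about $0$ we have $\|T^{m+1}g-u\|<\rho$. By Step 1, the map $\Psi=\pi T^{m+1}g$ vanishes on $\mathbb D$ only at $0$. We claim that its Brouwer degree is odd.

The reflection $x\mapsto-x$ shows that $\Psi$ commutes with the involution $(\tau,s)\mapsto(\tau,-s)$. By the equivariant form of Borsuk's theorem, its degree is congruent mod 2 to that of its restriction to the fixed space $\{s=0\}$. (After a generic equivariant perturbation, the other zeros occur in pairs.)

On $\{s=0\}$, the homotopy from $g$ to $T^{m+1}g$ is radial and continuous in $W^{1,\infty}$. It equals $u$ exactly when $\tau=0$, and it keeps $\mathcal R\le1$. By Step 1, after shrinking $\mathbb D$, the restricted degree equals that of $\tau\mapsto\pi g(\tau,0)$. This map is a positive multiple of the linear map $\tau\mapsto\sum\tau_i\pi u_i^0$, which is injective by Step 1. Its degree is $\pm1$, and the claim follows.

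**Step 3: a nonzero cohomology class.** Let $\mathcal K$ be the closure of $T^m(M_2)$ in $C^1(\overline\Omega)$, a compact set. By Step 1, for all small $\varepsilon>0$ there is $\eta>0$ such that $|\pi v|\ge\eta$ for every $v\in\mathcal K$ satisfying either
$$\|v-u\|=\rho,\ \ \mathcal R(v)\le1+\varepsilon,\qquad\text{or}\qquad\|v-u\|\le\rho,\ \ \mathcal R(v)\le1-\varepsilon.$$
For small $\varepsilon$ we also have $Tg(\partial\mathbb D)\subset M_{1-\varepsilon}$.

Regard $\mathbb R^d/\{|y|\ge\eta\}$ as a sphere $\mathbb S^d$ with base point $*$. Send $w$ to $\pi T^mw$ if $\|T^mw-u\|\le\rho$, and to $*$ otherwise. This defines a continuous map
$$(M_{1+\varepsilon},M_{1-\varepsilon})\to(\mathbb S^d,*).$$
By Step 2, its composition with $Tg$ has odd degree. Hence $H^d(M_{1+\varepsilon},M_{1-\varepsilon})\ne0$. By exactness, $\widetilde H^{d-1}(M_{1-\varepsilon})\ne0$ or $\widetilde H^d(M_{1+\varepsilon})\ne0$. In view of (2.1), this is the first assertion.

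**Step 4: the consequences.** Fix $k$ and the ratio $a/b\ge1$. Starting from the inner boundary of $\Omega$, lay down $k$ consecutive concentric annuli with first eigenvalues $b,a,b,\dots$. The last radius depends continuously on $b$. It tends to $\infty$ as $b\to0$ and to $r_0$ as $b\to\infty$. So for some $b$ the annuli fill $\Omega$. Their first eigenfunctions, with alternating signs and scaled to match derivatives, form a radial solution.

Take $k=3$ and let $a/b\to\infty$. Divide $\Omega$ at its middle radius. Either the first or the third annulus lies in one of the two halves. Hence $b\ge b_*>\lambda_1(\Omega)$ for a fixed $b_*$, while $a\to\infty$. Since $d+1=2n+3$, Theorem A(ii) fails for $N=2n+4$.

Finally, take $a=b=\lambda$. Some nodal annulus has width at most $C/k$, so $\lambda\ge ck^p$. Thus $d+1\le C\lambda^{1/p}$. Letting $k\to\infty$ completes the proof. ∎

## References

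[ABS] T. V. Anoop, V. Bobkov, S. Sasi, *On the strict monotonicity of the first eigenvalue of the p-Laplacian on annuli*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1611.03532.

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998).

[B] V. Bobkov, *Non-Ljusternik–Schnirelman eigenvalues of the pure p-Laplacian exist*, arXiv:2604.01138.

[CFG] M. Cuesta, D. de Figueiredo, J.-P. Gossez, *The beginning of the Fučík spectrum for the p-Laplacian*, J. Differential Equations 159 (1999).

[DP] N. Dancer, K. Perera, *Some remarks on the Fučík spectrum of the p-Laplacian and critical groups*, J. Math. Anal. Appl. 254 (2001); arXiv:math/0011131.

[DS] L. Damascelli, B. Sciunzi, *Regularity, monotonicity and symmetry of positive solutions of m-Laplace equations*, J. Differential Equations 206 (2004).

[F] L. Friedlander, *Asymptotic behavior of the eigenvalues of the p-Laplacian*, Comm. Partial Differential Equations 14 (1989).

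[L] G. Lieberman, *Boundary regularity for solutions of degenerate elliptic equations*, Nonlinear Anal. 12 (1988).

[LS] A. Lazer, S. Solimini, *Nontrivial solutions of operator equations and Morse indices of critical points of min-max type*, Nonlinear Anal. 12 (1988).

[P] K. Perera, *Nontrivial critical groups in p-Laplacian problems via the Yang index*, Topol. Methods Nonlinear Anal. 21 (2003).

[PAO] K. Perera, R. Agarwal, D. O'Regan, *Morse Theoretic Aspects of p-Laplacian Type Operators*, Amer. Math. Soc., 2010.

[PS] K. Perera, M. Schechter, *Topics in Critical Point Theory*, Cambridge Univ. Press, 2013.

[PV] B. Perthame, L. Vega, *Morrey–Campanato estimates for Helmholtz equations*, J. Funct. Anal. 164 (1999).

[T] M. Tanaka, *On the existence of a non-trivial solution for the p-Laplacian equation with a jumping nonlinearity*, Tokyo J. Math. 31 (2008).

[To] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984).

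[Tr] N. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967).

[V] J. L. Vázquez, *A strong maximum principle for some quasilinear elliptic equations*, Appl. Math. Optim. 12 (1984).
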